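\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bbx}{\mathbf{X}}
\newcommand{\bby}{\mathbf{Y}}

\begin{document}
\title{A Short Proof of Chatterjee's Invariance Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chatterjee's invariance theorem for smooth functions of independent random variables, with the original hypotheses and constants. The proof passes through a stronger inequality, which involves only the differences of the marginal laws and needs a single estimate for a function of one variable. The method is still Lindeberg's. We also show that the one-variable estimate is itself a consequence of the theorem.
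\end{abstract}

\section{Introduction and results}\label{results}
Lindeberg \cite{lindeberg22} proved the Central Limit Theorem by exchanging summands for Gaussian variables one at a time, and Trotter \cite{trotter59} recast the argument in terms of commuting contractions. Rotar' \cite{rotar79} and Mossel, O'Donnell and Oleszkiewicz \cite{moo10} obtained invariance principles of this kind for polynomials. Chatterjee \cite{chatterjee05} treated arbitrary smooth functions under a second moment assumption. He deduced the semicircle law under Pastur's condition, and the universality of the free energy in the Sherrington-Kirkpatrick model.

Chatterjee's proof is already brief. We shall shorten it by working with the signed measure $\mu-\nu$ in place of two random variables with laws $\mu$ and $\nu$. Equality of the first two moments says that this measure annihilates quadratic polynomials, so the whole task is to approximate one function of one variable by a quadratic.

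The size of the derivatives is measured as in \cite{chatterjee05}. Throughout, $I$ is an open interval with $0\in I$.
\begin{defn}\label{lamdef}
Suppose that $f:I^n\to\rr$ has three derivatives in each variable separately. For $r=2,3$, put
\[
\lambda_r(f) := \max_{1\le i\le n}\ \max_{1\le p\le r}\ \sup_{\bx\in I^n} |\partial_i^p f(\bx)|^{r/p}.
\]
\end{defn}

Fix such an $f$ and a thrice differentiable $g:\rr\to\rr$. Write
\[
C_1(g) := \|g'\|_\infty+\|g''\|_\infty, \qquad
C_2(g) := \tfrac16\|g'\|_\infty+\tfrac12\|g''\|_\infty+\tfrac16\|g'''\|_\infty,
\]
and abbreviate
\[
a := C_1(g)\lambda_2(f), \qquad b := C_2(g)\lambda_3(f),
\]
with the convention $0\cdot\infty=0$. Let each of $\bbx=(X_1,\ldots,X_n)$ and $\bby=(Y_1,\ldots,Y_n)$ have independent, square integrable, $I$-valued coordinates, and suppose that $\ee X_i=\ee Y_i$ and $\ee X_i^2=\ee Y_i^2$ for all $i$. Put $U=f(\bbx)$ and $V=f(\bby)$. The main result of \cite{chatterjee05} is the following.

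\begin{thm}[Chatterjee]\label{main}
For every $K>0$,
\begin{align*}
|\ee g(U)-\ee g(V)| \le{}& a\sum_{i=1}^n \bigl[\ee(X_i^2;|X_i|>K)+\ee(Y_i^2;|Y_i|>K)\bigr]\\
&+ b\sum_{i=1}^n \bigl[\ee(|X_i|^3;|X_i|\le K)+\ee(|Y_i|^3;|Y_i|\le K)\bigr].
\end{align*}
\end{thm}

If $a=\infty$, then also $b=\infty$, since $6C_2(g)\ge C_1(g)$ and $\lambda_3(f)\ge\lambda_2(f)^{3/2}$. The right side is then infinite unless all the variables vanish almost surely, and there is nothing to prove. So we assume from now on that $a<\infty$. We allow $b=\infty$.

It is easier to prove more. Let $\mu_i$ and $\nu_i$ be the laws of $X_i$ and $Y_i$, and let $|\mu_i-\nu_i|$ be the total variation measure of their difference.

\begin{thm}\label{strong}
With $\psi(t):=\min\{at^2,\,b|t|^3\}$,
\[
|\ee g(U)-\ee g(V)| \le \sum_{i=1}^n \int \psi \; d|\mu_i-\nu_i|.
\]
\end{thm}

Theorem \ref{main} follows at once: use $|\mu_i-\nu_i|\le\mu_i+\nu_i$, and bound $\psi(t)$ by $at^2$ for $|t|>K$ and by $b|t|^3$ for $|t|\le K$. Using the cubic bound for all $t$ gives the third moment form of the theorem.

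\begin{cor}\label{cor}
If all of $\ee|X_i|^3$ and $\ee|Y_i|^3$ are at most $\gamma$, then $|\ee g(U)-\ee g(V)|\le 2C_2(g)\gamma n\lambda_3(f)$.
\end{cor}

As an illustration, take $f(\bx)=n^{-1/2}(x_1+\cdots+x_n)$, with all $\mu_i$ equal to $\mu$ and all $\nu_i$ equal to $\nu$. Then $\lambda_3(f)=n^{-3/2}$, and Theorem \ref{strong} gives
\[
|\ee g(U)-\ee g(V)| \le \frac{C_2(g)}{\sqrt n}\int |t|^3\, d|\mu-\nu|(t).
\]
This is a classical estimate in terms of the third {\it pseudomoment} (see \cite{zolotarev97}). Unlike the bound in Theorem \ref{main}, it vanishes when $\mu=\nu$.

The one estimate in our proof is $|u-q|\le\psi$, where $u$ is $g\circ f$ as a function of a single coordinate and $q$ is its quadratic Taylor polynomial. The next result, which is not needed for the theorems, shows that this estimate is already contained in the case $n=1$ of Theorem \ref{main}.

\begin{prop}\label{converse}
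Let $u:I\to\rr$ be twice differentiable, let $q$ be its quadratic Taylor polynomial at $0$, and let $a,b$ be any finite positive numbers. Suppose that $|\ee u(X_1)-\ee u(Y_1)|$ is at most the right side of Theorem \ref{main}, with $n=1$ and $K=a/b$, whenever $X_1$ and $Y_1$ take finitely many values in $I$ and have the same first two moments. Then $|u(t)-q(t)|\le\min\{at^2,b|t|^3\}$ for all $t\in I$.
\end{prop}

In particular, taking $g(x)=x$ and $f(x)=\sin x$ shows that the coefficient $\frac16$ of $\|g'\|_\infty$ in $C_2(g)$ cannot be lowered.

The simplification has a limit which should be stated plainly. We have not found a method different from Lindeberg's: the laws are still changed one at a time, and the function is still compared with its Taylor polynomial. Our claim is that the proof has fewer steps and fewer auxiliary objects than the written proof of Theorem \ref{main}, or its later variants, while giving a stronger bound. Section \ref{compare} makes this comparison and credits the ingredients. The proofs are in Section \ref{proofs}.

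\section{Comparison with earlier proofs}\label{compare}
\subsection{Earlier work}
The proof in \cite{chatterjee05} places $\bbx$ and $\bby$ independently on one probability space. It introduces the mixed vectors $(X_1,\ldots,X_i,Y_{i+1},\ldots,Y_n)$, a second family with $0$ in the $i^{\mathrm{th}}$ place, and two families of random Taylor remainders. Each remainder is bounded twice, once quadratically and once cubically. The linear and quadratic terms, whose coefficients are random, are then cancelled by two independence computations, and the remainders are split at the level $K$.

The later proofs of Chatterjee \cite{chatterjee06}, Korada and Montanari \cite{km11} and Han \cite{han24} follow the same plan. They allow unequal moments, but keep only the cubic remainder, so they do not state the truncated bound of Theorem \ref{main}. Caravenna, Sun and Zygouras \cite{csz17} work under second moment assumptions, for multilinear polynomials.

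Each ingredient used below has been used before. Summing one-step errors that are uniform in the other variables is Trotter's device \cite{trotter59}. Freezing the other coordinates before expanding is routine in applications; a three-sentence outline of the method in that form appears in \cite[Section 5.1]{planes26}. For sums, it is standard to control the remainder through an increment of the second derivative, or by the smaller of a quadratic and a cubic bound; see \cite{chin22, bdlr08}. Integrating against the difference of the laws belongs to the non-classical theory of summation and its pseudomoments, developed by Zolotarev \cite{zolotarev67, zolotarev97}, Paulauskas, Rotar' and others. Finally, Proposition \ref{converse} is an explicit instance of the classical duality between moment matching and polynomial approximation; compare \cite{km13}.

\subsection{What is removed}
\begin{enumerate}
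\item The four remainder estimates become one, because the two laws are handled together and the two orders come from the same bound on $u''(t)-u''(0)$.
\item The two independence computations disappear. No derivative of $g\circ f$ is integrated against the laws, so the joint measurability of these derivatives need not be checked.
\item The common probability space, the vectors with a zero coordinate and the random remainders are not introduced. The mixed vectors survive only as product measures in the last sentence of the proof.
\item The level $K$ plays no part in the argument. It enters only when $\psi$ is bounded afterwards.
\end{enumerate}
What remains is the chain rule, which produces the constants in the statement, the estimate of Proposition \ref{converse}, and Fubini's theorem.

\section{Proofs}\label{proofs}
{\sc Proof of Theorem \ref{strong} } Freeze all coordinates of $f$ but the $i^{\mathrm{th}}$, call the resulting function $v$, and let $u=g\circ v$. By the chain rule and Definition \ref{lamdef},
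\begin{align*}
|u''| &= |g'(v)v''+g''(v)(v')^2| \le a,\\
|u'''| &= |g'(v)v'''+3g''(v)v'v''+g'''(v)(v')^3| \le 6b.
\end{align*}
If $q$ is the quadratic Taylor polynomial of $u$ at $0$, it follows that
\[
|(u-q)''(t)| = |u''(t)-u''(0)| \le \min\{2a,\,6b|t|\},
\]
and integrating twice from $0$ gives $|u-q|\le\psi$. Since $\mu_i-\nu_i$ annihilates $q$,
\begin{equation}\label{onestep}
\Bigl|\int u\,d(\mu_i-\nu_i)\Bigr| = \Bigl|\int (u-q)\,d(\mu_i-\nu_i)\Bigr| \le \int\psi\,d|\mu_i-\nu_i|.
\end{equation}
Now $g\circ f$ is Lipschitz, as its first partials are bounded by $\|g'\|_\infty\lambda_2(f)^{1/2}<\infty$, so it is integrable under any product of the given laws. By Fubini's theorem and (\ref{onestep}), changing the $i^{\mathrm{th}}$ factor of such a product from $\mu_i$ to $\nu_i$ changes the integral by at most $\int\psi\,d|\mu_i-\nu_i|$. Do this for $i=1,\ldots,n$. \hfill$\Box$

\bigskip
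This also completes the proofs of Theorem \ref{main} and Corollary \ref{cor}, which were deduced from Theorem \ref{strong} in Section \ref{results}.

\bigskip
\noindent{\sc Proof of Proposition \ref{converse} } Let $\psi(t)=\min\{at^2,b|t|^3\}$. Since $K=a/b$, the hypothesis reads
\[
|\ee u(X_1)-\ee u(Y_1)|\le\ee\psi(X_1)+\ee\psi(Y_1).
\]
The claim is trivial at $t=0$. Fix $t\in I\setminus\{0\}$, take $0<\epsilon<|t|$ with $\pm\epsilon\in I$, and consider the signed measure
\[
\rho := \delta_t-\Bigl(1-\frac{t^2}{\epsilon^2}\Bigr)\delta_0-\frac{t(t+\epsilon)}{2\epsilon^2}\,\delta_\epsilon-\frac{t(t-\epsilon)}{2\epsilon^2}\,\delta_{-\epsilon}.
\]
It annihilates $1$, $x$ and $x^2$. Hence its positive and negative parts have the same mass $m>0$, and after division by $m$ they are finitely supported laws with the same first two moments. The hypothesis, multiplied by $m$, gives
\[
\Bigl|\int u\,d\rho\Bigr| \le \int\psi\,d|\rho| = \psi(t)+\frac{t^2}{\epsilon^2}\,\psi(\epsilon) \le \psi(t)+bt^2\epsilon.
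\]
On the other hand,
\[
\int u\,d\rho = u(t)-u(0)-t\,\frac{u(\epsilon)-u(-\epsilon)}{2\epsilon}-\frac{t^2}{2}\cdot\frac{u(\epsilon)-2u(0)+u(-\epsilon)}{\epsilon^2},
\]
which tends to $u(t)-q(t)$ as $\epsilon\to0$. \hfill$\Box$

\end{document}
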